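# An elementary proof that the Fisher information decreases along the Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imbert, Silvestre and Villani showed that the Fisher information is nonincreasing along the space-homogeneous Boltzmann equation for hard spheres and inverse power laws. Their proof uses spherical harmonics, subordination to the heat kernel, a Bakry–Émery inequality on projective space, and a numerical comparison of kernels. We replace all four by one lemma on the circle, proved with the inequalities of Bessel and Wirtinger. The resulting proof is self-contained, covers every dimension and every admissible power law, and uses no computer.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$ and $S=S^{d-1}$. Write a pair of velocities as $v=z+\frac r2\sigma$, $w=z-\frac r2\sigma$, with $\sigma\in S$. A prime means that $\sigma$ is replaced by $\sigma'$. A dot denotes the derivative of a function of one variable. The equation is
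$$\partial_tf=q(f),\qquad q(f)(v)=\int_{\mathbb R^d}\int_S\big(f(v')f(w')-f(v)f(w)\big)\,B(r,\sigma\cdot\sigma')\,d\sigma'\,dw,$$
and the Fisher information is $i(f)=\int|\nabla f|^2/f\,dv$.

For an angular kernel $b\ge0$, put $\beta(\theta)=b(\cos\theta)\sin^{d-2}\theta$. Call $b$ *admissible* if $0<\int_0^\pi\beta\sin^2\theta\,d\theta<\infty$. Singular integrals in $\sigma'$ are taken first over $\{\sigma\cdot\sigma'=\cos\theta\}$ and then over $\theta$.

We assume that $B$ is $C^1$ in $r>0$ and that each $B(r,\cdot)$ is admissible. So that $q(f)$ is defined, we also assume
$$\int_0^1r^{d+1}M(r)\,dr<\infty,\qquad M(r):=\int_SB\sin^2\theta\,d\sigma'.$$

As in [ISV, §2.2], a *solution* is a positive classical solution that decays polynomially together with two derivatives. Precisely, we require, locally uniformly in time,
$$f+|\nabla f|+|\nabla^2f|\le C\omega,\qquad \omega(v)=\langle v\rangle^{-N},\quad N=3d+5.$$

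**The constant $\Lambda_b$.** Let $X_{ij}=\sigma_i\partial_j-\sigma_j\partial_i$, $i<j$, be the generators of rotations, so that $XG=\sigma\wedge\nabla G$. For a smooth, positive, even function $F=e^G$ on $S$, set
$$\mathcal D_b(F)=\iint(F+F')\,|(XG)'-XG|^2\,b\,d\sigma d\sigma',\qquad \mathcal R_b(F)=\iint\frac{(F'-F)^2}{F+F'}\,b\,d\sigma d\sigma'.$$
Let $\Lambda_b$ be the largest constant such that $\mathcal D_b(F)\ge4\Lambda_b\mathcal R_b(F)$ for all such $F$.

This is the constant of [ISV]. Indeed, the operator $\mathcal BG=\int(G'-G)\,b\,d\sigma'$ commutes with rotations, hence with $X$. Their iterated carré du champ is therefore
$$\Gamma^2_{\mathcal B,\Delta}(G,G)=\tfrac12\mathcal B|XG|^2-XG\cdot\mathcal BXG=\tfrac12\int|(XG)'-XG|^2\,b\,d\sigma',$$
and $\int F\,\Gamma^2_{\mathcal B,\Delta}(G,G)\,d\sigma=\frac14\mathcal D_b(F)$.

**The physical kernels.** Up to a constant factor, these are $B=r^\gamma b$ with $\beta=-\frac{d}{d\theta}\,p^{d-1}$, where $p(\theta)$ is the impact parameter. For hard spheres, $\gamma=1$ and $p=\cos(\theta/2)$. For the repulsive potential $|x|^{-n}$, whose force exponent is $n+1$,
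$$\gamma=1-\frac{2(d-1)}n,\qquad \theta=\pi-2\int_0^a\frac{du}{\sqrt{1-u^2-(u/p)^n}},\tag{1}$$
where $a\in(0,1)$ is the zero of the radicand. Classically, this kernel is admissible exactly when $n>(d-1)/2$, that is, when $\gamma>-3$.

### 1.2 The theorem and its known proof

**Theorem 1** (Imbert–Silvestre–Villani). *The Fisher information of every solution is nonincreasing in time in each of the following cases.*

*(a) The kernel satisfies $r|\partial_rB|\le2\sqrt{\Lambda_{B(r,\cdot)}}\;B$ for all $r$ and $\theta$.*

*(b) The kernel is that of hard spheres, or of an inverse power law with $n>(d-1)/2$.*

For Maxwell molecules, monotonicity goes back to McKean [M] (for Kac's model), Toscani [T] and Villani [V1]. Guillen and Silvestre [GS] proved it for the Landau equation, including the Coulomb case, by doubling the variables. Part (a) is the adaptation of their computation in [ISV].

The difficulty lies in (b), which requires $4\Lambda_b\ge\gamma^2$. In [ISV] this takes three steps.

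1. The bound $\Lambda_b\ge d-2$ is proved using maps between tangent spaces, spherical harmonics and an inequality for Legendre polynomials.
2. Better bounds are proved for mixtures of heat kernels, using the $\Gamma_2$ inequality on projective space of Guillen–Silvestre and Ji [J].
3. The remaining power-law kernels are compared *numerically* with such mixtures. This step is used in dimension two, and in dimension three for $-3<\gamma<-2$.

See also the expositions [V2] and [I]. I know of no earlier proof of (b) that avoids the numerical step.

### 1.3 What is new

We replace these three steps by one estimate.

**Theorem 2.** *Let $b$ be admissible. Let $m\ge0$ and $0\le L<4$ satisfy $L\le m\sqrt{4-L}$, and suppose that*
$$\beta(\theta)+\beta(\pi-\theta)\ \ge\ m\int_\theta^{\pi-\theta}\beta(t)\,dt\qquad\text{for }0<\theta<\pi/2.\tag{2}$$
*Then $\Lambda_b\ge d-2+L$. In particular, taking $m=L=0$, every admissible kernel has $\Lambda_b\ge d-2$.*

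Sections 2 and 3 prove Theorem 2. The main new ingredient is inequality (4) below. Section 4 checks (2) directly from the scattering integral (1), which takes a few lines when $d\ge3$.

Section 5 proves Theorem 1(a). The computation there is that of [GS] and [ISV], and we add the approximation argument that justifies it. No result of those papers is used. The bounds for mixtures of heat kernels are not needed, and we do not reprove them.

## 2. A lemma on the circle

Let $h>0$ be smooth and $\pi$-periodic. In Sections 2 and 3, $\langle\cdot\rangle$ denotes the mean over a period, and $h_\theta=h(\cdot+\theta)$. Put $s=\dot h/h$ and $I=\langle hs^2\rangle$, and define
$$D(\theta)=\big\langle(h+h_\theta)(s_\theta-s)^2\big\rangle,\qquad R(\theta)=\Big\langle\frac{(h_\theta-h)^2}{h+h_\theta}\Big\rangle,\qquad J(\theta)=\Big\langle(h_\theta-h)\log\frac{h_\theta}h\Big\rangle.$$
These three functions are smooth, even and $\pi$-periodic, and they vanish at $0$.

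**Lemma 3.** *For every $\theta$,*
$$2R\le J,\qquad 2R\le I\sin^2\theta,\tag{3}$$
$$2I\,D\ \ge\ (2I-\ddot J)^2+4\dot J^2.\tag{4}$$

*Proof of (3).* The first bound follows from $(x-y)\log(x/y)\ge2(x-y)^2/(x+y)$.

For the second, write $u=\sqrt h=\sum_jc_je^{2ijx}$. Since $(u+u_\theta)^2\le2(h+h_\theta)$ and $|\sin j\theta|\le|j\sin\theta|$,
$$R\le2\langle(u_\theta-u)^2\rangle=8\sum_j|c_j|^2\sin^2j\theta\le2\langle\dot u^2\rangle\sin^2\theta=\tfrac12I\sin^2\theta.$$

*Proof of (4).* We may assume that $h$ is not constant. Let $k=\langle1/h\rangle^{-1}$. The function
$$U(x)=\sqrt{h(x)}\,\exp\Big(i\int_0^x\frac kh\Big)$$
satisfies $U(x+\pi)=-U(x)$, so it is $2\pi$-periodic with mean zero. Wirtinger's inequality $\langle|U|^2\rangle\le\langle|\dot U|^2\rangle$ gives
$$\langle h\rangle-k\le I/4.$$
(This inequality is due to Exner, Harrell and Loss [EHL]; see also [DELL].)

Now work with the scalar product $(\phi_1,\phi_2)=\langle h\phi_1\phi_2\rangle$. Since $\langle s\rangle=\langle hs\rangle=0$, the functions $s$ and $1-k/h$ are orthogonal. Their squared norms are $I$ and $\langle h\rangle-k\le I/4$.

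Let $H(\theta)=\langle h\log(h/h_\theta)\rangle$. Then $\dot H=-\langle hs_\theta\rangle$, and an integration by parts gives $\ddot H=\langle hss_\theta\rangle$. Hence
$$(s-s_\theta,\ s)=I-\ddot H(\theta),\qquad (s-s_\theta,\ 1-k/h)=\dot H(\theta).$$
Bessel's inequality yields
$$I\,\big\langle h(s-s_\theta)^2\big\rangle\ge\big(I-\ddot H(\theta)\big)^2+4\dot H(\theta)^2.$$

Add the same inequality at $-\theta$. The left sides sum to $I\,D(\theta)$. On the right, use $x^2+y^2\ge\frac12(x\pm y)^2$ and $J(\theta)=H(\theta)+H(-\theta)$. This gives (4). ∎

## 3. Proof of Theorem 2

**Step 1: the circle.** We claim that, for every $h$ as above,
$$\int_0^\pi\beta D\,d\theta\ge4L\int_0^\pi\beta R\,d\theta.\tag{5}$$
This is trivial for constant $h$. Otherwise, multiply $h$ by a constant so that $2I=1$.

On $(0,\pi/2)$ put $\tilde\beta(\theta)=\beta(\theta)+\beta(\pi-\theta)$ and $P(\theta)=\int_\theta^{\pi/2}\tilde\beta$. Hypothesis (2) gives $\sqrt{4-L}\,\tilde\beta\ge LP$. By (4) and the inequality $x^2+y^2\ge2|xy|$,
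$$\begin{aligned}
\tilde\beta D&\ge\tilde\beta\big[(1-\ddot J)^2+(4-L)\dot J^2\big]+L\tilde\beta\dot J^2\\
&\ge2LP\dot J(1-\ddot J)+L\tilde\beta\dot J^2\\
&=2L\tilde\beta J+L\,\frac d{d\theta}\big[P\,(2J-\dot J^2)\big].
\end{aligned}$$

Integrate over $(0,\pi/2)$. The last bracket vanishes at $\pi/2$, because $P$ does. Near $0$ it is $O(\theta^2P(\theta))$, which tends to zero by admissibility. Since $J\ge2R$, and since $D$ and $R$ are invariant under $\theta\mapsto\pi-\theta$, we obtain (5).

**Step 2: averaging over great circles.** Let $e_1,\dots,e_d$ be a uniformly random orthonormal basis, and put $\sigma_x=e_1\cos x+e_2\sin x$. For each $x$, the pair $(\sigma_x,\sigma_{x+\theta})$ is uniformly distributed among pairs at angle $\theta$. Hence, for $\Phi\ge0$,
$$\iint\Phi(\sigma,\sigma')\,b\,d\sigma d\sigma'=c_d\,\mathbb E\int_0^\pi\big\langle\Phi(\sigma_x,\sigma_{x+\theta})\big\rangle\,\beta(\theta)\,d\theta,$$
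where $c_d>0$ depends only on $d$.

Let $F=e^G$ be smooth and even. Then $h(x)=F(\sigma_x)$ is $\pi$-periodic, and we use the notation of Section 2 for it. With $\nu_j(x)=e_j\cdot\nabla G(\sigma_x)$,
$$XG(\sigma_x)=s(x)\,e_1\wedge e_2+\sum_{j\ge3}\nu_j(x)\,\sigma_x\wedge e_j.$$
Therefore
$$|XG(\sigma_{x+\theta})-XG(\sigma_x)|^2=(s_\theta-s)^2+\sum_{j\ge3}\big|\nu_j(x+\theta)\,\sigma_{x+\theta}-\nu_j(x)\,\sigma_x\big|^2.$$

Projecting orthogonally to $\sigma_x$ or to $\sigma_{x+\theta}$ shows that the $j$-th term is at least $\sin^2\theta\,\max\{\nu_j(x)^2,\nu_j(x+\theta)^2\}$. Also $\mathbb E\langle h\nu_j^2\rangle=\mathbb E\,I$, because $(\sigma_x,e_j)$ and $(\sigma_x,\dot\sigma_x)$ have the same law. Using then (5) and (3), we get
$$\begin{aligned}
\mathcal D_b(F)&\ge c_d\,\mathbb E\int_0^\pi\big[D+2(d-2)I\sin^2\theta\big]\beta\,d\theta\\
&\ge4(L+d-2)\,c_d\,\mathbb E\int_0^\pi R\,\beta\,d\theta\\
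&=4(L+d-2)\,\mathcal R_b(F).
\end{aligned}$$
This proves Theorem 2. ∎

## 4. The physical kernels

We show that $4\Lambda_b\ge\gamma^2$ for every kernel in Theorem 1(b). Part (b) then follows from part (a).

### 4.1 The scattering integral

In (1) we have $p=a(1-a^2)^{-1/n}$. Put $\varphi=(\pi-\theta)/2$ and $g=2/n-1$. The substitution $u=a\sin t$ gives
$$\varphi=\int_0^{\pi/2}\xi\,dt,\qquad \xi=\frac a{\sqrt{a^2+(1-a^2)\kappa(t)}}\in(0,1),\qquad\kappa(t)=\frac{1-\sin^nt}{\cos^2t}.\tag{6}$$
Direct differentiation gives
$$a(1-a^2)\,\partial_a\xi=\xi-\xi^3,\qquad a(1-a^2)\,\partial_a\log p=1+ga^2.$$
Hence
$$\ell:=-\frac{d\log p}{d\theta}=\frac{1+ga^2}{2\int_0^{\pi/2}(\xi-\xi^3)\,dt}.$$
On $(0,1)$, the quantity $\xi-\xi^3$ is bounded by each of $2/\sqrt{27}$, $\xi$ and $2(1-\xi)$. Therefore
$$\ell\ \ge\ (1+ga^2)\,\max\Big\{\frac{\sqrt{27}}{2\pi},\ \frac1{2\varphi},\ \frac1{2\theta}\Big\}.\tag{7}$$

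### 4.2 Dimension $d\ge3$

For hard spheres and for $n\ge2$, we have $-\min(3,d-2)\le\gamma\le1$. So $\gamma^2\le3(d-2)\le4\Lambda_b$.

For $n<2$ we have $g>0$, and (7) gives
$$\beta(\theta)=(d-1)\,\ell\,p^{d-1}\ge\sqrt2\,p^{d-1}=\sqrt2\int_\theta^\pi\beta.$$
Theorem 2 applies with $m=\sqrt2$ and $L=2$. So $4\Lambda_b\ge4d>9>\gamma^2$.

### 4.3 Dimension two

Fix $\theta\in(0,\pi/2)$, and mark values at the angle $\pi-\theta$ with a star. Thus $\varphi_*=\theta/2$. Condition (2) reads
$$\beta+\beta_*\ge m(p-p_*).\tag{8}$$
For power laws, $\beta=\ell p$ and $\gamma=-g$.

**Hard spheres and $n\ge2$.** Here $|\gamma|\le1$, so $L=1/4$ suffices. We may take $m=1/(2\pi)$.

For hard spheres, $\beta+\beta_*=\frac12(\sin\frac\theta2+\cos\frac\theta2)\ge p/2$, which gives (8).

For $n\ge2$ we have $1\le\kappa\le\cos^{-2}t$, so (6) gives $\arcsin a\le\varphi\le\pi a/2$. In particular $a_*^2\le\frac12$, so $1+ga_*^2\ge\frac12$. By (7) and $p_*\ge a_*$,
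$$\beta_*\ge\frac{a_*}{4\varphi_*}\ge\frac1{2\pi}.$$
Moreover $\theta\le2\arccos a\le\pi\sqrt{1-a^2}\le\pi p^{-n/2}$, and $1+ga^2\ge2/n$. By (7) and Bernoulli's inequality,
$$\beta\ge\frac p{n\theta}\ge\frac{p^{1+n/2}}{\pi n}\ge\frac{p-1}{2\pi}.$$
Adding the two bounds gives (8).

**The range $\frac12<n<2$.** Here $0<g<3$. Take $L=g^2/4$ and $m=4g/7$. This is allowed because $m\sqrt{4-L}\ge2g/\sqrt7\ge3g/4\ge L$.

Now $\kappa\le1$, so $\xi\le a/\sqrt\kappa$ and
$$\varphi\le a\int_0^1\frac{du}{\sqrt{1-u^n}}\le a\int_0^1\frac{du}{\sqrt{1-\sqrt u}}=\frac83\,a.$$
Using (7) and $g<3$, we therefore have at every angle
$$p\ge a\ge\tfrac38\varphi,\qquad\beta\ge\tfrac3{16},\qquad1+ga^2\ge\tfrac g3(1+3a^2).$$

*Suppose $\theta\le\frac12$.* Then $a\ge\frac3{16}(\pi-\frac12)>0.49$, so $1+3a^2>\frac{12}7$. By (7), $\ell\ge1+ga^2\ge m$, and (8) follows.

*Suppose $\theta>\frac12$.* Then
$$mp_*+\beta_*\ge\tfrac3{16}(m\theta+1)\ge\tfrac3{16}\big(\tfrac{2g}7+\tfrac g3\big)=\tfrac{13}{112}\,g>\tfrac g9.$$
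It remains to show that $mp-\beta=p(m-\ell)\le g/9$. Since $\frac{\sqrt{27}}{2\pi}>\frac{52}{63}$, (7) gives
$$m-\ell\le\tfrac g3\Big(\tfrac{12}7-\tfrac{52}{63}(1+3a^2)\Big)\le\tfrac{8g}{27}\Big(1-\tfrac{25}9a^2\Big).$$
If $a\ge\frac35$, we are done. Otherwise put $\rho=(1-\frac{25}9a^2)^{1/2}$. Then
$$\rho\le1-a^2,\qquad\tfrac83\,a\rho\le\tfrac{16}9a^2+\rho^2=1-a^2.$$
Multiplying these gives $p\rho^2\le a\rho^2(1-a^2)^{-2}\le\frac38$. So $p(m-\ell)\le g/9$, which proves (8). ∎

## 5. Proof of Theorem 1(a)

### 5.1 The computation

The first variation of $i$ at $f$ is $\psi_f=-2\Delta\log f-|\nabla\log f|^2$. We show that
$$\int\psi_f\,q(f)\,dv\le0.\tag{9}$$
For now, assume that $f$ is smooth, that $f\ge c\,\omega$ for some $c>0$, and that $|\nabla^jf|\le C\omega$ for $0\le j\le3$. Section 5.2 checks convergence and removes these extra assumptions.

Put $F(v,w)=f(v)f(w)$ and $G=\log F$. Both are even in $\sigma$. Let $QF=\int(F'-F)B\,d\sigma'$. Then $q(f)=\int QF\,dw$, and $QF$ is symmetric in $(v,w)$. Also $\psi_f(v)+\psi_f(w)=-2\Delta G-|\nabla G|^2$ on $\mathbb R^{2d}$. Symmetrizing and integrating by parts,
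$$\begin{aligned}
\int\psi_f\,q(f)\,dv&=\frac12\iint\big(2\nabla G\cdot\nabla QF-|\nabla G|^2QF\big)\,dv\,dw\\
&=\sum_Z\iint\big(2\,ZG\;ZQF-(ZG)^2\,QF\big)\,dv\,dw,
\end{aligned}$$
where $Z$ runs over the vector fields $\frac12\partial_{z_i}$, $r^{-1}X_{ij}$ and $\partial_r$.

Fix $(z,r)$, write $b=B(r,\cdot)$ and $\zeta=ZG$, and integrate in $\sigma$. Since $ZF=F\zeta$, symmetrizing in $(\sigma,\sigma')$ gives
$$\begin{aligned}
\int_S\big(2\zeta\,Q(ZF)-\zeta^2QF\big)\,d\sigma
&=-\frac12\iint\big[2(\zeta'-\zeta)(F'\zeta'-F\zeta)-(\zeta'^2-\zeta^2)(F'-F)\big]B\\
&=-\frac12\iint(F+F')(\zeta'-\zeta)^2B.
\end{aligned}$$

Every $Z$ other than $\partial_r$ commutes with $Q$. So the fields $\frac12\partial_{z_i}$ contribute nonpositive terms, and the fields $r^{-1}X_{ij}$ together contribute $-\mathcal D_b(F)/(2r^2)$.

For $Z=\partial_r$, the derivative also falls on $B$. Completing the square and using the hypothesis, its contribution is
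$$-\iint\Big[\frac12(F+F')(\zeta'-\zeta)^2B+(\zeta'-\zeta)(F'-F)\,\partial_rB\Big]\le\iint\frac{(\partial_rB)^2}{2B}\,\frac{(F'-F)^2}{F+F'}\le\frac{4\Lambda_b\mathcal R_b(F)}{2r^2}.$$
Here $(\partial_rB)^2/B$ is read as $0$ where $B=0$. Since $\mathcal D_b\ge4\Lambda_b\mathcal R_b$, the total is nonpositive. This proves (9).

### 5.2 Convergence and approximation

**Convergence.** Testing with $F=1+\varepsilon\sigma_1\sigma_2$, $\varepsilon\to0$, and using $\sum X_{ij}^2(\sigma_1\sigma_2)=-2d\,\sigma_1\sigma_2$, shows that $\Lambda_b\le2d$. The hypothesis therefore implies $r|\partial_rB|\le(d+2)B$. Hence $M(r)\le Cr^{d+2}$ for $r\ge1$.

Let $y=v-w$ and $W=(1+|v|^2+|w|^2)^{-N/2}$. This weight does not depend on $\sigma$, and it dominates $\omega(v)\omega(w)$.

Suppose that $F$ is even in $y$ and that its derivatives of order at most two are $O(W)$. Then $\nabla_yF=O(rW)$, so the Hessian of $F$ in $\sigma$ is $O(r^2W)$. By Taylor's formula and evenness, the mean of $F'-F$ at angle $\theta$ is $O(r^2W\sin^2\theta)$. Thus
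$$|QF|\le Cr^2M(r)W,\qquad\int r^2M(r)W\,dw\le C\langle v\rangle^{2d+4-N}=C\langle v\rangle^{-d-1}.\tag{10}$$

Under the assumptions of Section 5.1, the same reasoning gives $\nabla_zQF=O(r^2MW)$ and $\nabla_yQF=O(r(1+r)MW)$. Moreover $\nabla G$ and $\nabla^2G$ are bounded, and $\nabla_yG=O(\min(r,1))$. So all the integrands over $\mathbb R^{2d}$ in Section 5.1 are $O(r^2MW)$, which is integrable. The same bound controls the errors from cutting off near $y=0$ and near infinity in the integration by parts. The symmetrization in $(\sigma,\sigma')$ is performed at each fixed angle $\theta$.

By mollification, (10) and dominated convergence, (9) extends to every $f\in C^2$ with $f\ge c\,\omega$ and $|\nabla^jf|\le C\omega$ for $0\le j\le2$.

**Conclusion.** Let $f$ be a solution, and put $f_\varepsilon=f+\varepsilon\omega$ for $0<\varepsilon\le1$. Then (9) applies to $f_\varepsilon$.

Convexity of $i$ gives $i(f_2)-i(f_1)\ge\int\psi_{f_1}(f_2-f_1)$, where $f_1,f_2$ are the values of $f_\varepsilon$ at any two times. It follows that $t\mapsto i(f_\varepsilon)$ is locally Lipschitz, with derivative $\int\psi_{f_\varepsilon}q(f)$ almost everywhere. By (9), and by (10) applied to $f_\varepsilon\otimes f_\varepsilon-f\otimes f$,
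$$\frac d{dt}\,i(f_\varepsilon)\le\int\psi_{f_\varepsilon}\big(q(f)-q(f_\varepsilon)\big)\,dv\le C\int\varepsilon|\psi_{f_\varepsilon}|\,\langle v\rangle^{-d-1}\,dv.\tag{11}$$

For $|\eta|\le1$, Taylor's formula gives $0\le f_\varepsilon+\eta\cdot\nabla f_\varepsilon+C\omega|\eta|^2$. With $C$ large we may choose $\eta=-\nabla f_\varepsilon/(2C\omega)$, which yields $|\nabla f_\varepsilon|^2\le4C\omega f_\varepsilon$, uniformly in $\varepsilon$.

This has two consequences. First, $i(f_\varepsilon)\to i(f)<\infty$ by dominated convergence. Second, $\varepsilon|\psi_{f_\varepsilon}|\le C\varepsilon\omega/f_\varepsilon$, which is bounded and tends to zero pointwise. Integrating (11) over $[t_1,t_2]$ and letting $\varepsilon\to0$ gives $i(f(t_2))\le i(f(t_1))$.

This proves Theorem 1(a). With Section 4, it also proves Theorem 1(b). ∎

## References

[DELL] J. Dolbeault, M. J. Esteban, A. Laptev, M. Loss, *Magnetic rings*, J. Math. Phys. 59 (2018), 051504.

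[EHL] P. Exner, E. M. Harrell, M. Loss, *Optimal eigenvalues for some Laplacians and Schrödinger operators depending on curvature*, in Mathematical Results in Quantum Mechanics, Oper. Theory Adv. Appl. 108, Birkhäuser, 1999.

[GS] N. Guillen, L. Silvestre, *The Landau equation does not blow up*, arXiv:2311.09420.

[I] C. Imbert, *Fisher information for solutions of the Boltzmann equation*, Journées Équations aux dérivées partielles (2025), Exposé II; arXiv:2509.03045.

[ISV] C. Imbert, L. Silvestre, C. Villani, *On the monotonicity of the Fisher information for the Boltzmann equation*, arXiv:2409.01183.

[J] S. Ji, *Bounds for the optimal constant of the Bakry–Émery $\Gamma_2$ criterion inequality on $\mathbb RP^{d-1}$*, arXiv:2408.13954.

[M] H. P. McKean, *Speed of approach to equilibrium for Kac's caricature of a Maxwellian gas*, Arch. Rational Mech. Anal. 21 (1966).

[T] G. Toscani, *New a priori estimates for the spatially homogeneous Boltzmann equation*, Contin. Mech. Thermodyn. 4 (1992).

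[V1] C. Villani, *Fisher information estimates for Boltzmann's collision operator*, J. Math. Pures Appl. 77 (1998).

[V2] C. Villani, *Fisher information in kinetic theory*, arXiv:2501.00925.
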